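# Order and stability of Fano resonances in quadratic waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Fano resonances of a linear waveguide array with any number $N$ of adjacent quadratic waveguides. The transmission vanishes as the power $N/3$ of the detuning if the second-harmonic modes are coupled, and as the power $1-3^{-N}$ if they are not. All these resonances are unstable, with a diverging growth rate. For one defect with an uncoupled second harmonic we derive an exact stability criterion, and the lowest stable transmission for weak and strong waves. We then construct a side-coupled structure that reflects a plane wave exactly, and prove that this reflection is asymptotically stable in the full nonlinear equations.

---

A Fano resonance [1,2] allows a small defect to stop a propagating wave completely. If the defect is nonlinear, the reflection can be controlled by the light itself. The reflecting state is then one solution of a nonlinear evolution problem, and it can persist only if it is stable.

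Periodically poled waveguide arrays [3] are a natural setting for this effect. Miroshnichenko, Kivshar, Vicencio, and Molina [4] showed that the transmission of a fundamental-frequency (FF) wave through one poled waveguide tends to zero at the edges of the second-harmonic (SH) band; see also Refs. [2,5]. They discussed several poled waveguides only qualitatively, and without SH coupling. Later stability studies of such arrays dealt with localized modes [5,6]. For cubic defects, instabilities of scattering states are well known [7,8], including at the Fano resonance of a side-coupled defect [9,10]. Shipman and Venakides [11] analyzed linear stability for a cubic oscillator weakly coupled to a transmission line.

In this Letter we solve the resonance problem of Ref. [4] for any number of adjacent poled waveguides and any SH coupling. We show that no stable stationary state of that array comes arbitrarily close to total reflection. We then modify the array so that total reflection occurs at a finite SH amplitude and is nonlinearly stable.

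We scale the FF coupling to unity and write the model of Ref. [4] as

$$
iu_n'+(Hu)_n+2\chi_nu_n^*v_n=0,\qquad iv_n'+c(Hv)_n-\Delta v_n+\chi_nu_n^2=0. \tag{1}
$$

Here the prime is $d/dz$, $(Hu)_n=u_{n+1}+u_{n-1}$, $c\ge0$ is the SH coupling, and $\Delta$ is the mismatch. We set $\chi_n=1$ for $1\le n\le N$ and $\chi_n=0$ otherwise. Stationary states have the form $u_n=U_ne^{i\beta z}$, $v_n=V_ne^{2i\beta z}$, and we use the notation

$$
\beta=2\cos k,\qquad p=2\sin k,\qquad \delta=2\beta+\Delta,\qquad 0<k<\pi .
$$

The FF field is $Ie^{ik(n-1)}+Re^{-ik(n-1)}$ for $n\le1$ and $Te^{ik(n-N)}$ for $n\ge N$, with $I>0$. The transmission is $t=|T|^2/I^2$.

Outside the defect, $V_n$ is multiplied by $\rho$ at each outward step, where $c(\rho+1/\rho)=\delta$. We take $|\rho|<1$ for $|\delta|>2c$, and $\rho=e^{iq}$ with $0\le q\le\pi$ in the SH band. For $c=0$ we put $\rho=0$. On the poled waveguides, Eqs. (1) become

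$$
(LU)_n+ipI\delta_{n1}=2U_n^*V_n,\qquad (KV)_n=U_n^2, \tag{2}
$$

$$
L=\beta-H_N-e^{ik}\Pi,\qquad K=\delta-cH_N-c\rho\Pi .
$$

Here $H_N$ is the restriction of $H$, and $\Pi$ is the sum of the projectors on sites $1$ and $N$. With $s=\delta-2c\rho$, so that $s^2=\delta^2-4c^2$, we have $(K^{-1})_{nm}=\rho^{|n-m|}/s$ for $s\ne0$.

First we locate the resonances. We fix $N$ and $c$ and consider any sequence of stationary states, with arbitrary $\Delta$, along which $k$ and $I$ have limits in $(0,\pi)$ and $(0,\infty)$. The letter $C$ denotes constants, and $\simeq$ means that the ratio tends to one.

*The transmission can tend to zero only if $\delta\to\pm2c$. Close to each band edge, on either side, there is exactly one state with small transmission, and*

$$
t\simeq\frac{p^2}{(2A)^{\nu}},\qquad A=\Big(\frac{I^2\sin^2k}{|s|}\Big)^{1/3},\qquad
\nu=\begin{cases}2N,&c>0,\\ 3-3^{1-N},&c=0.\end{cases} \tag{3}
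$$

Thus $t\propto|\delta\mp2c|^{N/3}$ for $c>0$, while $t\propto|\delta|^{1-3^{-N}}$ for $c=0$. For $N=1$, Eq. (3) agrees with the cubic equations of Refs. [4,5].

To prove this, we iterate the FF equation backward from the output, as in Ref. [12]:

$$
U_{n-1}=\beta U_n-U_{n+1}-2U_n^*V_n .
$$

Since $U_0-e^{ik}U_1=-ipI$, this gives

$$
t\ge\sin^2k\,\big(3+2\max|V_n|\big)^{-2N}. \tag{4}
$$

Hence no stationary state has $t=0$, and $t\to0$ requires an unbounded SH field. Next, multiplying the first of Eqs. (2) by $U_n^*$, summing, and using $\|L\|\le4$, we find

$$
2(KV)^\dagger V=U^\dagger LU+ipIU_1^*,\qquad |V^\dagger KV|\le2\|U\|^2+I\|U\|. \tag{5}
$$

For $|\delta|>2c$, the matrix $K^{-1}$ is a restriction of $(\delta-cH)^{-1}$. It is therefore definite, with eigenvalues between $(|\delta|+2c)^{-1}$ and $(|\delta|-2c)^{-1}$ in modulus. Since $\|U\|^4\le N\|KV\|^2$, Eq. (5) gives

$$
\|U\|^2\le C(1+|\delta|),\qquad \|V\|\le C\,\frac{1+|\delta|}{|\delta|-2c}.
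$$

For $|\delta|<2c$, the imaginary part of the identity in Eq. (5) is the power balance

$$
2c\sin q\,(|V_1|^2+|V_N|^2)=\sin k\,(I^2-|R|^2-|T|^2).
$$

Away from the edges this bounds $T$ and $V_N$, and backward iteration of both stationary equations then bounds every $V_n$. So $t\to0$ requires $\delta\to\pm2c$.

Consider first $c=0$, where $V_n=U_n^2/\delta$. The variables $\phi_n=(2/|\delta|)^{1/2}U_n$ obey

$$
\phi_{n-1}=\beta\phi_n-\phi_{n+1}-\operatorname{sgn}(\delta)|\phi_n|^2\phi_n,\qquad \phi_{N+1}=e^{ik}\phi_N .
$$

Up to a phase, which is fixed by the input, they are polynomials in $\tau=|\phi_N|$, and $|\phi_{N-j}|\simeq\tau^{3^j}$ for large $\tau$. The input condition is

$$
|\phi_0-e^{ik}\phi_1|^2=2p^2I^2/|\delta|=(2A)^3 .
$$

Its left side is a monic polynomial of degree $3^N$ in $\tau^2$. For small $|\delta|$ there is therefore exactly one positive root, with $\tau^2\simeq(2A)^{3^{1-N}}$. The relation $t=p^2\tau^2/(2A)^3$ now gives Eq. (3). Since $|V_n|=|\phi_n|^2/2$, we also obtain $|V_1|\simeq A$, $V_n=o(A)$ for $n>1$, and $U\to0$.

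Now let $c>0$ and $\delta\to2\sigma c$, where $\sigma=\pm1$. Put $\xi=1-\sigma\rho$, so that $\xi\to0$ and $\operatorname{Re}\xi\ge0$. Summation by parts gives

$$
\frac{\sigma}{c}V^\dagger KV=\mathcal D+\xi\mathcal E+\frac{\xi^2}{1-\xi}\|V\|^2,
$$

$$
\mathcal D=\sum_{n=1}^{N-1}|V_{n+1}-\sigma V_n|^2,\qquad \mathcal E=|V_1|^2+|V_N|^2 .
$$

Since $\|V\|^2\le C(\mathcal D+\mathcal E)$, for small $\xi$ we have $\mathcal D+|\xi|\mathcal E\le C|V^\dagger KV|$. At $\xi=0$, each component of $KV$ is a combination of the differences in $\mathcal D$. Therefore

$$
\|U\|^4\le N\|KV\|^2\le C(\mathcal D+|\xi|^2\|V\|^2)\le C|V^\dagger KV| .
$$

Together with Eq. (5), this bounds both $U$ and $\mathcal D$.

If $t\to0$, Eq. (4) then forces $|V_1|\to\infty$ and $V_n/V_1\to\sigma^{n-1}$. The first of Eqs. (2) gives $U=O(|V_1|^{-1})$. Applied successively to the rows with indices $\ge2,\ge3,\dots$, it gives $U_n=O(|V_1|^{-n})$. Hence

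$$
2U_1^*V_1\simeq ipI,\qquad sV_1=\sum_m\rho^{m-1}U_m^2\simeq U_1^2. \tag{6}
$$

The identity for $sV_1$ also holds at $s=0$, so Eq. (6) shows that $s\ne0$ and $|V_1|\simeq A$.

Write $s=\theta\varepsilon^3$ with $\varepsilon>0$, where $\theta=\sigma$ outside the band and $\theta=-i$ inside it. Set $U_n=\varepsilon^nX_n$ and $V_n=Y_n/\varepsilon$. By the preceding estimates, $X$ and $Y$ are bounded. After inverting $K$, we obtain equations that are smooth in $\varepsilon$ and reduce at $\varepsilon=0$ to

$$
2X_1^*Y_1=ipI,\qquad 2X_n^*Y_n=-X_{n-1}\ \ (n>1),\qquad \theta Y_n=\sigma^{n-1}X_1^2. \tag{7}
$$

Eliminating $Y$ leaves a triangular system that begins with $2|X_1|^2X_1=i\theta pI$. It has exactly one solution, and its real Jacobian is invertible there. The implicit function theorem gives a unique nearby branch. Every sequence with $t\to0$ eventually lies on this branch, because its limit points solve Eqs. (7). On the branch, $|V_n|\simeq A$ and $|U_n|\simeq pI/(2A)^n$. This completes the proof of Eq. (3).

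We next examine whether these states can persist. We add square-summable perturbations $a_n(z)$ and $b_n(z)$ to $U_n$ and $V_n$ and linearize:

$$
a'=i(H-\beta)a+2i\chi(U^*b+Va^*),\qquad b'=i(cH-\delta)b+2i\chi Ua. \tag{8}
$$

We call a state of the array (1) stable if Eqs. (8) have no exponentially growing mode.

*For every $N$ and $c$, the resonant states (3) are unstable, with a growth rate $\simeq2A$ that diverges at the resonance. Consequently, at fixed $N$, $c$, $k$, and $I$, the transmission of all stable states has a positive lower bound independent of $\Delta$.*

Indeed, split the real-linear operator in Eqs. (8) as $\mathcal B+\mathcal S$, where $\mathcal B(a,b)=(2i\chi Va^*,0)$. The operator $\mathcal B$ is symmetric in the real scalar product, with eigenvalues $0$ and $\pm2|V_n|$, $1\le n\le N$. The remainder satisfies

$$
\|\mathcal S\|\le\mu=\max(4,|\delta|+2c)+2\max_{1\le n\le N}|U_n|. \tag{9}
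$$

After complexification, the spectrum of $\mathcal B+\vartheta\mathcal S$ stays within distance $\mu$ of that of $\mathcal B$ for $0\le\vartheta\le1$. A group of eigenvalues separated from the rest by more than $2\mu$ therefore keeps its total multiplicity. On the resonant branch, $\mu$ is bounded and $A\to\infty$. Thus Eqs. (8) have $N$ eigenvalues $\simeq2A$ for $c>0$, and one for $c=0$. The lower bound follows because any sequence of stable states with $t\to0$ would end on such a branch.

Physically, the SH field that attenuates one quadrature of the FF wave amplifies the other. A noise-free simulation can miss this. For $N=1$ and $c=\Delta=0$, Eqs. (1) preserve the set $u_n\in i^{n-1}\mathbb R$, $v_1\in i\mathbb R$. A beam with $k=\pi/2$ and a real envelope starts in this set and never excites the amplified quadrature.

For a single defect with $c=0$, the basic case of Ref. [4], we can decide stability exactly. There is one state for each $\delta\ne0$. Write $V=V_1$, $g=|U_1|^2=tI^2$, and $x=g/\delta^2=|V|^2/g$. Equations (2) give

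$$
t=\frac{\sin^2k}{\sin^2k+|V|^2},\qquad\text{or}\qquad xI^2t^2=(1-t)\sin^2k. \tag{10}
$$

Let $r(E)=\sqrt{E^2-4}$, cut along $[-2,2]$, with $r\simeq E$ at infinity. The diagonal element of $(E-H)^{-1}$ is $1/r(E)$. We treat $(a,b)$ and their conjugates $(\tilde a,\tilde b)$ as independent and proportional to $e^{i\omega z}$, with $\operatorname{Im}\omega<0$. Eliminating the linear waveguides, as in Refs. [7,8], and the SH components, we get

$$
f_+a_1=2(\omega+\delta)V\tilde a_1,\qquad f_-\tilde a_1=-2(\omega-\delta)V^*a_1,
$$

where $f_\pm=(\omega\pm\delta)\,r(\omega\pm\beta)-4g$. The growing modes thus correspond to the zeros in the lower half-plane of

$$
F(\omega)=f_+f_-+4|V|^2(\omega^2-\delta^2). \tag{11}
$$

This function is unchanged under $(\beta,\delta)\to(-\beta,-\delta)$, so we take $\beta\ge0$ and put $\omega_e=2+\beta$. For real $\omega\ge2-\beta$, the function $f_+$ changes sign once, from negative to positive, at a point $\omega_0>\max(2-\beta,-\delta)$.

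*Apart from the borderline cases $F(\omega_e)=0$ and $\delta=\omega_0$, the state is stable if and only if $F$ has at least two real zeros with $\omega>\omega_e$, counted with multiplicity.*

To show this, we follow $\arg F$ along the lower side of the real axis. Put $p_\pm=[4-(\omega\pm\beta)^2]^{1/2}$. For $0\le\omega<2-\beta$,

$$
F=16g^2+(\delta^2-\omega^2)(p_+p_--4|V|^2)+4ig\big[(\omega+\delta)p_++(\omega-\delta)p_-\big].
$$

The imaginary part can vanish only if $\omega^2<\delta^2$, and then $F\ge12g^2$. So $\arg F$ starts at zero and stays in $(-\pi,\pi)$. If $\beta=0$, it ends at zero, since $F(2)\ge12g^2$.

If $\beta>0$, then on $2-\beta\le\omega\le\omega_e$,

$$
\operatorname{Re}F=-4gf_++4|V|^2(\omega^2-\delta^2),\qquad \operatorname{Im}F=-(\omega-\delta)p_-f_+ .
$$

For $\delta>\omega_0$, the imaginary part is negative before $\omega_e$, except on $[\omega_0,\delta]$, where the real part is negative. Hence $\arg F$ stays in $(-3\pi/2,0)$.

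For $\delta<\omega_0$, $F$ is positive wherever it is real before $\omega_e$, so $\arg F$ stays in $(-\pi,\pi)$. In this case a negative end value requires $f_+(\omega_e)>0$ or $\delta>\omega_e$. Indeed, the only other possibility is $\delta<-\omega_e$, which gives $f_+\le-4g$ and $F(\omega_e)\ge12g^2$. In both admissible cases, $\operatorname{Im}F<0$ just before $\omega_e$.

In all cases, therefore, $\arg F(\omega_e)$ is $0$ if $F(\omega_e)>0$ and $-\pi$ if $F(\omega_e)<0$. Let $n_u$ count the zeros in the lower half-plane, and $n_r$ the real zeros beyond $\omega_e$. Since $F(-\omega^*)=F(\omega)^*$ and $F\simeq\omega^4$ at infinity, the argument principle gives

$$
n_u+n_r=\begin{cases}2,&F(\omega_e)>0,\\3,&F(\omega_e)<0.\end{cases} \tag{12}
$$

The number $n_r$ is even in the first case and odd in the second. The criterion follows.

Let $t_{\min}$ be the infimum of $t$ over all stable states of this defect at given $k$ and $I$. Then

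$$
t_{\min}=1-O(I^2)\quad(I\to0),\qquad t_{\min}\simeq\frac{\sin k}{\sqrt{x_*}\,I}\quad(I\to\infty), \tag{13}
$$

where $x_*=(2-\sqrt3+\sqrt6-\sqrt2)/2$ and $x_*^{-1/2}=1.2388\ldots$. In particular, *for a weak wave the whole Fano dip is unstable, apart from its shallow wings.*

For the first limit, put $\delta_0=\min(1,2-|\beta|)$ and suppose that $I^2\le8\delta_0^2$ and $x>8$. Then $|\delta|<\delta_0<\omega_0$. For $\omega\ge\omega_e$ we have $0\le r(\omega\pm\beta)\le2\omega$ and $\omega\pm\delta\ge\omega/2$, so

$$
F/(\omega^2-\delta^2)\ge4|V|^2-32g>0 .
$$

By the criterion, the state is unstable. Stable states thus have $x\le8$, and Eq. (10) gives $(1-t)\sin^2k\le8I^2t^2$. At $k=\pi/2$, for the amplitudes $I=1$ and $I=2$ used in Ref. [4], this means $t>0.29$ and $t>0.16$, respectively.

For the second limit, let $g\to\infty$ while $x$ tends to a finite positive value. Since $|r(E)-E|\le2$,

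$$
g^{-2}F(\sqrt g\,\Omega)\to\Omega^4-(8+x^{-1}-4x)\Omega^2+12,
$$

locally uniformly in the closed lower half-plane. The bracket equals $4\sqrt3$ at $x=x_*$. For $x<x_*$ the polynomial has two simple positive roots, so $n_r\ge2$. Also $F\simeq12g^2$ on $[0,\omega_e]$, so Eq. (12) applies and the state is stable. For $x>x_*$ the polynomial has a root in the open lower half-plane, and the state is unstable by Hurwitz's theorem.

It remains to treat $|V|\to\infty$ with $x\to\infty$. Then $|\delta|=|V|/x$ and $\sqrt g=|V|/\sqrt x$, so $\mu=o(|V|)$ in Eq. (9), and the state is again unstable. Since Eq. (10) gives $tI\simeq x^{-1/2}\sin k$ and $|V|\to\infty$ whenever $t\to0$, Eq. (13) follows.

Finally, we show how to obtain stable total reflection. To escape the bound (4), we couple the poled waveguide to the array from the side, as was done for cubic defects in Ref. [9]. We also modify the junction, to remove the band-edge divergence of the array's Green function. For a chosen $k$ and any $0<\eta<1$, let $\tilde H$ be obtained from $H$ by reducing the two links of site $0$ to $\eta$ and giving that site the propagation constant $(1-\eta^2)\beta$. With FF and SH amplitudes $w$ and $v$ in the side waveguide, and no SH coupling, the equations are

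$$
\begin{aligned}
&iu_n'+(\tilde Hu)_n+\kappa w\,\delta_{n0}=0,\\
&iw'+\beta_ww+\kappa u_0+2w^*v=0,\qquad iv'-\Delta v+w^2=0 .
\end{aligned} \tag{14}
$$

Take $w=We^{i\beta z}$ and $v=Ve^{2i\beta z}$, with $U_n=Ie^{ikn}+Re^{-ikn}$ for $n<0$ and $U_n=Te^{ikn}$ for $n>0$. The equations at $n=0,\pm1$ give $\eta U_0=T=I+R$ and $\kappa W=i\eta p(I-T)$. Put $d=\beta-\beta_w$ and $\gamma=\kappa^2/(\eta^2p)$. The remaining equations give

$$
V=\frac{W^2}{\delta},\qquad \frac TI=\frac{d-2|W|^2/\delta}{d-2|W|^2/\delta-i\gamma}. \tag{15}
$$

There is thus a state with $T=0$ and $R=-I$ whenever

$$
d\delta=2pI^2/\gamma. \tag{16}
$$

Its amplitudes are finite: $|W|^2=d\delta/2$ and $|V|=|d|/2$. Without poling, the same structure transmits the fraction $d^2/(d^2+\gamma^2)$, which is arbitrarily close to one for large $|d|/\gamma$.

*Fix $k$, $\eta$, and the ratios $\hat d=d/\gamma$ and $\hat\delta=\delta/\gamma$, with $\hat d\hat\delta>0$. For all sufficiently small $\kappa>0$, the totally reflecting state (16) is asymptotically stable in the nonlinear system (14). Every perturbation of sufficiently small $\ell^2$ norm $\epsilon$ stays below $C\epsilon$ in that norm for all $z\ge0$, and tends to zero in each waveguide.*

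In particular, $\sum_{n\ge0}|u_n(z)|^2\le C\epsilon^2$ at all distances, although the incident wave carries infinite power.

For the proof, let $a$, $\alpha$, and $b$ be the perturbations of $U$, $W$, and $V$, and let $e_0$ be the unit vector at site $0$. The exact equations are

$$
\begin{aligned}
a'&=i(\tilde H-\beta)a+i\kappa\alpha e_0,\\
\alpha'&=-id\alpha+i\kappa a_0+2i(W^*b+V\alpha^*)+2i\alpha^*b,\\
b'&=-i\delta b+2iW\alpha+i\alpha^2 .
\end{aligned} \tag{17}
$$

Eliminating the two half-arrays gives the Green function at the junction:

$$
G(\lambda)=\big\langle e_0,[\lambda-i(\tilde H-\beta)]^{-1}e_0\big\rangle=\frac1{(1-\eta^2)\lambda+i\eta^2r(\beta-i\lambda)} .
$$

The denominator has a positive real part for $\operatorname{Re}\lambda>0$, and for $\lambda=i\omega$ with $|\omega+\beta|<2$. For $|\omega+\beta|\ge2$ it equals $i[(1-\eta^2)\omega+\eta^2r(\omega+\beta)]$. Here the first term is nonzero, and the second cannot have the opposite sign. Hence $G$ is continuous and bounded in the closed right half-plane, and $\kappa^2G(0)=\gamma$.

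It follows that the spectral measure of $\tilde H$ at $e_0$ has a bounded density. Plancherel's theorem then gives Kato's smoothing estimate [13],

$$
\|h\|_{L^2}\le C\|a(0)\|,\qquad h(z)=\langle e_0,e^{i(\tilde H-\beta)z}a(0)\rangle. \tag{18}
$$

Let $y=(\alpha,b,\alpha^*,b^*)$, and let $f$ consist of $i\kappa h+2i\alpha^*b$, $i\alpha^2$, and their conjugates. After elimination of $a_0$, the Laplace transforms $y_\lambda$ and $f_\lambda$ satisfy $M(\lambda)y_\lambda=y(0)+f_\lambda$. The $4\times4$ matrix $M(\lambda)-\lambda$ is bounded, and

$$
\det M=P(\lambda)P(\lambda^*)^*-d^2(\lambda^2+\delta^2),\qquad P=(\lambda+id+\kappa^2G)(\lambda+i\delta)+2d\delta .
$$

Put $\lambda=\gamma\Lambda$. As $\kappa\to0$, the ratio $\kappa^2G(\gamma\Lambda)/\gamma$ stays uniformly bounded and tends to one locally uniformly for $\operatorname{Re}\Lambda\ge0$. Therefore

$$
\gamma^{-4}\det M\to\Lambda^4+2\Lambda^3+(1+m+2\hat d\hat\delta)\Lambda^2+2m\Lambda+\hat\delta^2, \tag{19}
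$$

where $m=\hat\delta^2+2\hat d\hat\delta$. The limit describes a driven frequency-doubling cavity of the kind studied in Ref. [14], here with a lossless SH mode. All coefficients in Eq. (19) are positive, and the remaining Routh–Hurwitz condition holds:

$$
4m(1+m+2\hat d\hat\delta)-4m^2-4\hat\delta^2=8\hat d\hat\delta\,(1+m)>0 .
$$

So the polynomial has no zeros with $\operatorname{Re}\Lambda\ge0$. At large $|\Lambda|$, the term $\Lambda^4$ dominates $\gamma^{-4}\det M$ uniformly in $\kappa$. For each sufficiently small $\kappa$, it follows that $\det M\ne0$ and $\|M^{-1}\|\le C/(1+|\lambda|)$ throughout $\operatorname{Re}\lambda\ge0$.

The Paley–Wiener theorem now yields, on $0<z<\infty$,

$$
\|y\|_*\equiv\|y\|_{L^2}+\|y'\|_{L^2}\le C\big(|y(0)|+\|f\|_{L^2}\big). \tag{20}
$$

Since $\sup|y|\le\|y\|_*$, the quadratic part of $f$ has $L^2$ norm at most $C\|y\|_*^2$. On a ball of radius $O(\epsilon)$ its Lipschitz constant is $O(\epsilon)$. By Eqs. (18) and (20), the contraction principle gives a global solution with $\|y\|_*\le C\epsilon$, and hence $y(z)\to0$. By uniqueness for Eqs. (17), this is the solution with the given initial data.

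To control the array, we use the dual form of Eq. (18). For any interval $J$,

$$
\Big\|\int_Je^{-i(\tilde H-\beta)z}e_0\,\alpha(z)\,dz\Big\|\le C\|\alpha\|_{L^2(J)} .
$$

Duhamel's formula then gives $\|a(z)\|\le C\epsilon$. It also shows that $a(z)-e^{i(\tilde H-\beta)z}a_+\to0$ in $\ell^2$ for some $a_+$. The spectrum of $\tilde H$ is absolutely continuous, because its even part is generated by $e_0$ and its odd part is a uniform half-array. By the Riemann–Lebesgue lemma, each $a_n(z)$ tends to zero, which completes the proof.

This stability result is local, and other stationary states may coexist with the reflecting one. By Eq. (16), it applies to weak waves, $I^2\propto\gamma^3$. That is the regime in which the single defect inside the array has no stable dip of finite depth.

In conclusion, we have determined the positions and orders of the Fano resonances of any finite block of poled waveguides, and shown that SH coupling makes the order grow linearly with the size of the block. These resonances require a diverging SH field and are always unstable. A side-coupled poled waveguide at a weakened junction instead reflects a plane wave exactly at a finite SH amplitude, and returns to this state after any sufficiently small perturbation of finite power.
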